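\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prob}{Problem}[section]

\begin{document}
\title{A short proof of the spectral Erd\H{o}s-P\'{o}sa Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract}
Cycles in a graph are independent if they are pairwise vertex-disjoint.
Write $S_{n,t}$ for the complete split graph of order $n$ whose clique part has $t$ vertices.
In 2022, Zhai and Liu proved that, for $n\geq 230400k^4(2k-1)$, the graph $S_{n,2k-1}$ uniquely maximizes the spectral radius among $n$-vertex graphs without $k$ independent cycles.
We give a short self-contained proof, which works for all $k\geq1$ and $n\geq 9k^2$.
It sums the eigenvalue equations twice, once over all vertices and once over the $2k-1$ vertices with the largest eigenvector components, and then moves the edges of a forest.
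We end with a problem on the best possible range of $n$.

\section{Introduction}

All graphs in this paper are finite and simple. Subgraphs of a graph are \emph{independent} if they are pairwise vertex-disjoint.
A classical Tur\'{a}n-type question asks how many edges force $k$ independent subgraphs of a given kind.
Erd\H{o}s and Gallai \cite{EG} answered it for independent edges in 1959, and Erd\H{o}s and P\'{o}sa \cite{EP} for independent cycles in 1962.
For $n>t$, the \emph{complete split graph} $S_{n,t}$ consists of a clique of size $t$, an independent set of size $n-t$, and all edges between them.
Each of its cycles uses at least two clique vertices, so $S_{n,2k-1}$ does not have $k$ independent cycles.

\begin{theorem}[\cite{EP}]\label{thm1.1}
For $k\geq2$ and $n\geq24k$, an $n$-vertex graph without $k$ independent cycles has at most $(2k-1)(n-k)$ edges, and only $S_{n,2k-1}$ attains this bound.
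\end{theorem}

The \emph{spectral radius} $\rho(G)$ of a graph $G$ is the largest eigenvalue of its adjacency matrix $A(G)$.
Nikiforov \cite{N} proposed the systematic study of Tur\'{a}n-type problems with $\rho(G)$ in place of the number of edges.
In 2022, Zhai and Liu obtained the spectral counterpart of Theorem \ref{thm1.1}.

\begin{theorem}[\cite{ZL}]\label{thm1.2}
For $k\geq1$, $\lambda=\frac1{120k^2}$ and $n\geq\frac{16(2k-1)}{\lambda^2}$, the graph $S_{n,2k-1}$ is the unique graph of maximum spectral radius among the $n$-vertex graphs without $k$ independent cycles.
\end{theorem}

Their proof follows the leading-eigenvector method of Tait and Tobin \cite{TT} and of Cioab\u{a}, Desai and Tait \cite{CDT}.
Using Theorem \ref{thm1.1} and three nested sets of vertices with large eigenvector components, it shows that an extremal graph has $2k-1$ vertices of degree close to $n$.
Later, Li, Yu and Zhang \cite{LYZ} proved an $A_\alpha$-version, and Fang, Zhai and Lin \cite{FZL} treated independent cycles of a fixed length.
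Byrne, Desai and Tait \cite{BDT} recovered the conclusion of Theorem \ref{thm1.2}, for sufficiently large $n$, from a general theorem on families with linear Tur\'{a}n number.
See also \cite{ZFL} for a general result on excluded minors.

In this paper we give a direct proof of the following theorem.
Since $16(2k-1)/\lambda^2=230400k^4(2k-1)\geq9k^2$, it contains Theorem \ref{thm1.2}.

\begin{theorem}\label{thm1.3}
Let $k\geq1$ and $n\geq9k^2$. Every $n$-vertex graph $G$ without $k$ independent cycles satisfies
\[
\rho(G)\leq\rho(S_{n,2k-1}),
\]
with equality exactly when $G\cong S_{n,2k-1}$.
\end{theorem}

The point is that vertices of large degree need not be located.
It is enough that the $2k-1$ vertices with the largest eigenvector components have $2k$ common neighbours, and this follows from two linear inequalities (Lemma \ref{lem2.3}).
That lemma replaces Lemmas 2.2--2.9 of \cite{ZL}.
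The only outside facts used are the Perron-Frobenius theorem and the Rayleigh principle; in particular, Theorem \ref{thm1.1} is not needed.

Several ingredients come from earlier work.
Lemma \ref{lem2.2} is a slightly weaker form of the Erd\H{o}s-P\'{o}sa bound that holds for every order, and its proof is the classical induction by contracting an edge or deleting a triangle.
The two claims in the final proof are adapted from Claims 1 and 2 of \cite{ZL}.
The edge switching after them is essentially that of Claim 3 of \cite{ZL}, applied to a whole forest at once.
Summing eigenvalue equations is a standard device.
Sums of degree excesses were also used for weighted estimates in the even cycle problem \cite{KLSWZ}, and a fixed number of largest Perron components were singled out in a hypergraph problem in \cite{LO}.

Section \ref{se2} contains the proof, and Section \ref{se3} discusses the range of $n$.

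\section{Proof of Theorem \ref{thm1.3}}\label{se2}

Throughout this section, $t=2k-1$.
We write $d(v)$ for the degree of a vertex $v$, $d_U(v)$ for its number of neighbours in a set $U$, and $e(U)$ for the number of edges inside $U$.
The assumption $n\geq9k^2$ enters through the following computation.

\begin{lemma}\label{lem2.1}
If $n\geq9k^2$ and $\rho\geq\rho(S_{n,t})$, then $\rho\geq t$ and $(\rho-1)(\rho-t)>(t-1)n$.
\end{lemma}

\begin{proof}
Since $K_{t+1}\subseteq S_{n,t}$, we have $\rho(S_{n,t})\geq t$. By monotonicity, we may thus assume that $\rho=\rho(S_{n,t})$.
Then $\rho^2-(t-1)\rho=t(n-t)$, so $2\rho=t-1+\sqrt{(t-1)^2+4t(n-t)}<t+2\sqrt{tn}$. Therefore
\[
(\rho-1)(\rho-t)-(t-1)n=n-t^2+t-2\rho>\big(\sqrt n-\sqrt t\big)^2-t(t+1).
\]
The last expression is positive, because $\sqrt n-\sqrt t\geq3k-k=t+1$.
\end{proof}

Next we bound the number of edges.

\begin{lemma}\label{lem2.2}
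For every $n$, an $n$-vertex graph $G$ without $k$ independent cycles has at most $tn$ edges.
\end{lemma}

\begin{proof}
We use induction on $n$, for all $k$ simultaneously. The cases $n\leq3$ and $k=1$ are clear.
Otherwise, suppose that the bound fails. Deleting edges, we may assume that $e(G)=tn+1$. The average degree is then less than $2t+1$, so some vertex $v$ has $d(v)\leq2t$.

If $v$ lies in no triangle, contract an edge at $v$, or delete $v$ if it is isolated.
This removes one vertex and at most one edge, and it does not create $k$ independent cycles. Hence $e(G)\leq t(n-1)+1\leq tn$.
If $v$ lies in a triangle $T$, then $G-V(T)$ does not have $k-1$ independent cycles, and at most $2t+(n-2)+(n-3)$ edges meet $T$. Hence
\[
e(G)\leq(t-2)(n-3)+2t+2n-5=tn-t+1\leq tn.
\]
Both cases contradict $e(G)=tn+1$.
\end{proof}

Now let $G$ be a graph without $k$ independent cycles on a set $V$ of $n>t$ vertices.
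Let $X=(x_v)_{v\in V}$ be a nonnegative unit eigenvector for $\rho=\rho(G)$, and write $x(U)=\sum_{v\in U}x_v$.
Let $R$ be a set of $t$ vertices with the largest components, ties being broken arbitrarily.
Let $W\subseteq V\setminus R$ be the set of vertices adjacent to every vertex of $R$.
The next lemma is the key step.

\begin{lemma}\label{lem2.3}
If $\rho\geq t$ and $|W|\leq t$, then $(\rho-1)(\rho-t)\leq(t-1)n$.
\end{lemma}

\begin{proof}
Since $|W|\leq t$, the choice of $R$ gives $x(W)\leq x(R)$.
Summing the equations $\rho x_u=\sum_{v\sim u}x_v$ over $u\in R$, we get
$\rho\,x(R)=\sum_{v\in V}d_R(v)x_v\leq(t-1)x(V)+x(W)$. Thus
\begin{equation}\label{eq1}
(\rho-1)\,x(R)\leq(t-1)\,x(V).
\end{equation}

Let $U=\{v\in V:d(v)>t\}$. Lemma \ref{lem2.2}, applied to $G$ and to $G[U]$, gives
$\sum_{v\in U}d(v)\leq e(G)+e(U)\leq tn+t|U|$, that is, $\sum_{v\in U}(d(v)-t)\leq tn$.
Put $\theta=\min_{v\in R}x_v$, so that $x_v-\theta$ is nonnegative on $R$ and nonpositive outside $R$.
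Summing the eigenvalue equations over all of $V$, and using $0<d(v)-t<n$ for $v\in U$, we get
\begin{align}
(\rho-t)\,x(V)=\sum_{v\in V}(d(v)-t)x_v
&\leq\theta\sum_{v\in U}(d(v)-t)+\sum_{v\in U}(d(v)-t)(x_v-\theta)\nonumber\\
&\leq\theta tn+n\sum_{v\in R}(x_v-\theta)=n\,x(R).\label{eq2}
\end{align}
Multiplying (\ref{eq1}) by $\rho-t\geq0$ and applying (\ref{eq2}) yields
$(\rho-1)(\rho-t)\,x(R)\leq(t-1)n\,x(R)$. As $x(R)>0$, the lemma follows.
\end{proof}

\medskip
\noindent
\textbf{Proof of Theorem \ref{thm1.3}.}
Suppose that $\rho\geq\rho(S_{n,t})$; we must show that $G\cong S_{n,t}$.
By Lemmas \ref{lem2.1} and \ref{lem2.3}, we have $|W|\geq t+1=2k$.

\medskip
\noindent
{\bf Claim 1. No cycle of $G$ has at most one vertex in $R$ and at most two vertices in $W$.}

\smallskip
Such a cycle would avoid $2k-2$ vertices of $R$ and $2k-2$ vertices of $W$.
These vertices span $k-1$ independent quadrilaterals, so $G$ would have $k$ independent cycles.

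\medskip
\noindent
{\bf Claim 2. Every component of $G-R$ is a tree with at most one vertex in $W$.}

\smallskip
If some path of $G-R$ joins two distinct vertices of $W$, take a shortest such path.
It has no inner vertex in $W$, so together with any vertex of $R$ it forms a cycle excluded by Claim 1.
Hence every component of $G-R$ has at most one vertex in $W$, and by Claim 1 again it has no cycle.

\medskip
Root each of these trees at its vertex in $W$ if it has one, and arbitrarily otherwise.
Every non-root vertex $v$ has a parent $p(v)\notin R$ and, since $v\notin W$, a non-neighbour $q(v)\in R$.
By the choice of $R$, we have $x_{q(v)}\geq x_{p(v)}$.
Form $G'$ from $G$ by replacing the edge $vp(v)$ with $vq(v)$ for all such $v$.
The new edges are distinct, and every edge of $G'$ meets $R$.
So $G'$ is a subgraph of the copy $S$ of $S_{n,t}$ on $V$ with clique part $R$, and
\[
\rho=X^TA(G)X\leq X^TA(G')X\leq X^TA(S)X\leq\rho(S)\leq\rho.
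\]
Equality holds throughout. Thus $A(S)X=\rho X$, and $X$ is positive because $S$ is connected.
For $u\in R$, the equation $(A(G)X)_u=(A(S)X)_u=\sum_{v\neq u}x_v$ now forces $u$ to be adjacent in $G$ to every other vertex.
Hence $R$ is a clique and $W=V\setminus R$. By Claim 2, $W$ is an independent set, and so $G=S$.
\hspace*{\fill}$\Box$

\section{Concluding remarks}\label{se3}

The proof of Lemma \ref{lem2.3} uses only that $e(U)\leq t|U|$ for all $U\subseteq V$.
The lemma therefore holds for every positive integer $t$ and every graph of order $n>t$ with this property.

We have not optimized the constant $9$ in Theorem \ref{thm1.3}, but some lower bound on $n$ is necessary.
For $k\geq2$, the graph $K_{3k-1}$ does not have $k$ independent cycles, and its spectral radius exceeds that of $S_{3k-1,2k-1}$.

\begin{prob}\label{prob1}
For $k\geq2$, determine the least integer $n_0(k)$ such that the conclusion of Theorem \ref{thm1.3} holds for all $n\geq n_0(k)$. Is $n_0(k)=O(k)$?
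\end{prob}

By the above, $3k\leq n_0(k)\leq9k^2$.
For the analogous question on $C_{2k+2}$-free graphs, a linear bound was recently obtained by Kuang, Liu, Sun, Wang and Zeng \cite{KLSWZ}.

\end{document}
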